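\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\En{\mathcal{E}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Optimal estimation of constant parameters in ARCH models\\ with rough time-varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how irregular the time-varying coefficients of an ARCH process can be if its constant coefficients are to be estimated at the parametric rate. Under a fourth moment condition on the noise, a recursive instrumental estimator attains the optimal variance, previously obtained for Lipschitz coefficients, as soon as a discrete $H^{1/2}$ energy of the coefficients is $o(\sqrt T)$. This covers jumps and all H\"older exponents $\gamma>1/4$. For the Gaussian model with a time-varying intercept, we prove that the energy condition is necessary for uniform efficiency and that the minimax rate is $T^{-\min(1/2,2\gamma)}$. The slow rate occurs only near the absence of ARCH effects. Away from that point, we obtain $\sqrt T$-asymptotic normality for every $\gamma>0$, and the rate $T^{-1/2+\epsilon}$ for an intercept with no regularity at all.
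\end{abstract}

\section{Introduction}
Changes in the variance of a long financial series can be mistaken for ARCH effects \cite{MS}. Both phenomena are present in the time-varying ARCH model of Dahlhaus and Subba Rao \cite{DS},
\begin{equation}\label{tv}
X_t=\xi_t\sigma_t,\qquad \sigma_t^2=a_{0,t}+\sum_{j=1}^pa_{j,t}X_{t-j}^2,\qquad 1\le t\le T,
\end{equation}
where usually $a_{j,t}=a_j(t/T)$. Separating them is a semiparametric problem: a subvector $\beta$ of the coefficients is constant, and the others are nuisance parameters. The leading example is
\begin{equation}\label{int}
X_t=\xi_t\sigma_t,\qquad \sigma_t^2=\alpha_t+\sum_{j=1}^p\beta_jX_{t-j}^2 .
\end{equation}

Truquet \cite[Theorems 1 and 2]{T1} proved that $\beta$ can be estimated at the rate $\sqrt T$ if the coefficients are Lipschitz and the noise has more than four moments. If, in addition, all coefficients are positive and the noise has all moments, his plug-in estimator has an optimal variance, which is the semiparametric bound in the Gaussian case. The extension to regression models \cite{T2} also assumes Lipschitz coefficients. Work on multiplicative GARCH models, such as \cite{JLZ,LCXJ}, assumes a twice differentiable scale. Less regularity is needed by Mies \cite{Mi}, who estimates integrated functions of local moments at the rate $\sqrt T$. His theorem allows finite $r$-variation for $r<4$, but it requires a pilot estimator with mean squared error $o(T^{-1/2})$, which he provides for H\"older exponents above $1/2$.

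In this paper, we look for the exact amount of regularity that the problem requires. We measure it by the energy
\begin{equation}\label{energy}
\En_T=\sum_{0\le s<t\le T}\frac{|\theta_t-\theta_s|^2}{(t-s)^2},\qquad \theta_t=(a_{0,t},\ldots,a_{p,t})' .
\end{equation}
Our results are the following.
\begin{enumerate}
\item For any choice of the constant coefficients, the rate $T^{-1/2}+\En_T/T$ is attainable with four moments. If the information is finite, the optimal variance of \cite{T1} is attained when $\En_T=o(\sqrt T)$ (Theorem \ref{th1}).
\item In the Gaussian model (\ref{int}), neither this rate nor this condition can be improved (Theorem \ref{th2}).
\item In model (\ref{int}) with $\beta$ bounded away from the zero vector, the rate $\sqrt T$ holds for every positive H\"older exponent (Theorem \ref{th3}). For an arbitrary bounded positive intercept, the loss is smaller than any power of $T$ (Theorem \ref{th4}).
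\end{enumerate}

Several ingredients have precedents. The exponent $1/4$ and the use of moment matching priors are known from variance estimation in regression \cite{WBCL,KK}; see also \cite{TM} for autocovariances with an irregular mean. Our instruments are residuals of the least mean squares algorithm \cite{WH}, whose stability was studied in \cite{Guo} and which was applied to tv-ARCH estimation in \cite{DS2}. We use it to cancel a bias, in the spirit of online debiasing \cite{DMST}, through the telescoping identity emphasized in \cite{AJT}. The equations behind Theorems \ref{th3} and \ref{th4} are orthogonal of higher order in the sense of \cite{MSZ,BJW,BJNW}. What is specific here is that the ARCH feedback keeps such equations informative at every order, exactly when $\beta\ne0$.

Section 2 defines the model and the estimators, and Section 3 states the results. The proofs are in the appendix.

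\section{The semiparametric model and two estimators}
\subsection{Setting and notations}
We observe $X_1,\ldots,X_T$. We set $\theta_t=\theta_0$ for $t\le0$ and take the causal solution of (\ref{tv}). Let
$$Y_t=X_t^2,\qquad \mathcal X_t=(1,Y_{t-1},\ldots,Y_{t-p})',\qquad Z_t=\xi_t^2-1,\qquad \F_t=\sigma(\xi_s:s\le t).$$
As in \cite{T1}, we split $\mathcal X_t$ into two nonempty subvectors $M_t$ and $N_t$, with $\sigma_t^2=M_t'\alpha_t+N_t'\beta$. Put $S_t=1+\sum_{j=1}^pY_{t-j}$, and let $U_t,m_t,n_t,y_t,\varsigma_t$ be the quotients of $\mathcal X_t,M_t,N_t,Y_t,\sigma_t^2$ by $S_t$. Then
\begin{equation}\label{reg}
y_t=m_t'\alpha_t+n_t'\beta+\varsigma_tZ_t,\qquad \varsigma_t=\theta_t'U_t .
\end{equation}

We write $|\cdot|$ for the Euclidean or operator norm, $\|\cdot\|_d$ for the $L^d$ norm, and $\E_\theta$ for expectation in the stationary model with coefficients $\theta$. The notation $W_T\approx\mathcal N(0,V_T)$ means that the deterministic matrices $V_T$ are bounded and that the bounded Lipschitz distance between the two laws tends to zero. All coefficients, including $\beta$, may depend on $T$. Our results are therefore uniform over the classes considered.

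\subsection{A recursive instrumental estimator}
Let $\ell\ge3$ be an integer and $k=\log\ell$. The pilot estimator $\hat\theta_t$ is the projection onto $[0,k]^{p+1}$ of
$$\Big(I+\sum_{i=t-\ell}^{t-1}U_iU_i'\Big)^{-1}\sum_{i=t-\ell}^{t-1}U_i\min(y_i,\ell).$$
The weights $w_t=(\hat\theta_t'U_t+1/k)^{-2}$ satisfy $(2k)^{-2}\le w_t\le k^2\le\ell$. Starting from the zero matrix $q_{t_0}$, where $t_0=\ell+p$, we define
\begin{equation}\label{lms}
z_t=w_t(n_t-q_{t-1}'m_t),\qquad q_t=q_{t-1}+\ell^{-1}m_tz_t',\qquad
\hat\beta=\Big(\sum_{t=t_0+1}^Tz_tn_t'\Big)^{-1}\sum_{t=t_0+1}^Tz_ty_t .
\end{equation}
From (\ref{reg}) we get
\begin{equation}\label{key}
\Big(\sum_tz_tn_t'\Big)(\hat\beta-\beta)=\sum_tz_t\varsigma_tZ_t+\ell\sum_t(q_t-q_{t-1})'\alpha_t .
\end{equation}
The first sum on the right is a martingale. The second telescopes when $\alpha_t$ is constant, however small $\ell$ is. Thus no accurate estimate of the nuisance parameter is needed.

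\subsection{Product equations for the intercept model}\label{prod}
In model (\ref{int}), set $e_t(b,x)=Y_t-x-b'N_t$. Fix $K\ge2$, let $H=p(K-1)$, and write $\tau=t-H$. The vector $g_t(b,x)\in\R^p$ has coordinates
\begin{equation}\label{g}
g_{t,i}(b,x)=S_\tau^{-K}\,e_t(b,x)\sum_{r=1}^p\ \prod_{j=0}^{K-2}e_{t-i-jr}(b,x),\qquad 1\le i\le p .
\end{equation}
Each term has $K$ residuals taken at distinct times of $[\tau,t]$. For such times $t_1,\ldots,t_K$ and an $\F_{\tau-1}$-measurable $x$, successive conditioning gives
\begin{equation}\label{prodid}
\E\Big[\prod_{j=1}^Ke_{t_j}(\beta,x)\,\Big|\,\F_{\tau-1}\Big]=\prod_{j=1}^K(\alpha_{t_j}-x).
\end{equation}
The bias of (\ref{g}) is thus a $K$th power. It is small if $x$ is close to the intercept, and also if $S_\tau$ is large.

Both estimators below apply $K$ Newton steps $b\mapsto b-\partial G(b)^{-1}G(b)$ to an initial value $b^{(0)}$.
\begin{itemize}
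\item For $\check\beta$, take $G(b)=T^{-1}\sum_{t=t_0+H+1}^Tg_t(b,\hat\alpha_{t-H})$, where $\hat\alpha_t$ is the first coordinate of $\hat\theta_t$. The vector $b^{(0)}$ consists of the last $p$ coordinates of $\hat\theta_T$.
\item For $\breve\beta$, fix a level $\lambda$. Let $\chi_\tau$ be the indicator of $\{\lambda\le Y_{\tau-j}\le2^p\lambda,\ 1\le j\le p\}$, and let $\nu_T=\sum_\tau\chi_\tau$, with sums over $p<\tau\le T-H$. Take
$$G(b)=\nu_T^{-1}\sum_\tau\chi_\tau g_{\tau+H}(b,0),\qquad b^{(0)}=\Big(\sum_\tau\chi_\tau N_{\tau+p}N_{\tau+p}'\Big)^{-1}\sum_\tau\chi_\tau N_{\tau+p}Y_{\tau+p}.$$
\end{itemize}
All estimators are set to zero if an expression is undefined.

\section{Asymptotic results}
\subsection{Rate of convergence and efficiency}
Assumptions {\bf A1} and {\bf A2} hold throughout. Assumption {\bf A3} is used only for efficiency.
\begin{description}
\item[A1.] The $\theta_t$ lie in a fixed compact subset $\Theta$ of $\{a\in[0,\infty)^{p+1}:a_0>0,\ \sum_{j=1}^pa_j<1\}$.
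\item[A2.] The $\xi_t$ are i.i.d., $\E\xi_0^2=1$, and $v=\mathrm{Var}(\xi_0^2)\in(0,\infty)$.
\item[A3.] The laws of $\varsigma_0^{-2}$ in the stationary models $\theta\in\Theta$ are uniformly integrable.
\end{description}
Assumption {\bf A3} holds if all coefficients are positive on $\Theta$, since $\varsigma_0$ is then bounded below. It also allows zero coefficients. For instance, it holds if $\|\xi_0^2\|_2\sum_{j\ge1}a_j<1$ on $\Theta$, since Lemma \ref{l1} then applies with $r_0=2$. Under {\bf A3}, define
$$\Sigma(\theta)=\E_\theta\frac{N_0N_0'}{\sigma_0^4}-\E_\theta\frac{N_0M_0'}{\sigma_0^4}\Big(\E_\theta\frac{M_0M_0'}{\sigma_0^4}\Big)^{-1}\E_\theta\frac{M_0N_0'}{\sigma_0^4},\qquad \Sigma_T=\frac1T\sum_{t=1}^T\Sigma(\theta_t).$$

\begin{theo}\label{th1}
There is an $\ell_0$, depending only on $\Theta$ and on the noise law, such that the following hold.
\begin{enumerate}
\item If $\ell\ge\ell_0$ is fixed and $\En_T=o(T)$, then $\hat\beta-\beta=O_\P(T^{-1/2}+\En_T/T)$.
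\item If $\ell\ge\ell_0$ is fixed and $\En_T=o(\sqrt T)$, then $\sqrt T(\hat\beta-\beta)\approx\mathcal N(0,V_T)$, with $V_T$ given in (\ref{VT}).
\item Assume {\bf A3} and $\En_T=o(\sqrt T)$. Let $\ell\to\infty$ slowly enough that $\ell^C(\En_T+\log T)/\sqrt T\to0$ for every $C$. Then
$$\sqrt T(\hat\beta-\beta)\approx\mathcal N(0,v\,\Sigma_T^{-1}).$$
\end{enumerate}
\end{theo}

\paragraph{Notes.}
\begin{enumerate}
\item Call the coefficients $\gamma$-H\"older if $|\theta_t-\theta_s|\le L(|t-s|/T)^\gamma$ for a fixed $L$. Then $\En_T=O(T^{1-2\gamma})$ for $\gamma<1/2$, and $\En_T=O(\log T)$ for $\gamma\ge1/2$. Piecewise constant coefficients with $J_T$ breaks have $\En_T=O(J_T\log T)$, so $o(\sqrt T/\log T)$ breaks are allowed.
\item In point 3, the choice $\ell=\lceil\log T\rceil$ works simultaneously for all $\gamma>1/4$.
\item If $\theta_t=a(t/T)$ with $a$ continuous, then $\Sigma_T\to\int_0^1\Sigma(a(u))\,du$. Hence point 3 gives the limit of \cite[Theorem 2]{T1}, with $\gamma>1/4$ in place of $\gamma=1$, four moments in place of all moments, and {\bf A3} in place of positivity.
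\end{enumerate}

\subsection{Lower bounds}
Let $\mathcal P_T(e_T)$ be the set of parameters with values in $\Theta$ and $\En_T\le e_T$. For a Gaussian noise, we call an estimator $\tilde\beta$ \emph{efficient on $\mathcal P_T(e_T)$} if $\sqrt T(\tilde\beta-\beta)\approx\mathcal N(0,2\Sigma_T^{-1})$ along every sequence of parameters in this class.

\begin{theo}\label{th2}
Consider model (\ref{int}) with $\xi_0\sim\mathcal N(0,1)$.
\begin{enumerate}
\item For every $\eta>0$ there is $\kappa>0$ with the following property. Let $0<\epsilon_T\le T^{-\eta}$. There are two priors on intercept sequences with values in $[1-\epsilon_T,1+\epsilon_T]$ such that the law of $(X_1,\ldots,X_T)$ under the first prior and $\beta=0$, and its law under the second prior and $\beta=(\kappa^2\epsilon_T^2,0,\ldots,0)'$, are at total variation distance $o(1)$.
\item Assume {\bf A3} and that $\Theta$ has a nonempty interior. An estimator efficient on $\mathcal P_T(e_T)$ exists if and only if $e_T=o(\sqrt T)$.
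\end{enumerate}
\end{theo}

\paragraph{Notes.}
\begin{enumerate}
\item The sequences in point 1 have $\En_T=O(T\epsilon_T^2)$, and they are $\gamma$-H\"older when $2\epsilon_T\le LT^{-\gamma}$. For $\gamma<1/4$, they make ARCH effects of a size $T^{-2\gamma}\gg T^{-1/2}$ undetectable by any test.
\item For $\gamma=1/4$, point 1 confuses two values of $\beta$ at distance $cT^{-1/2}$. So no estimator is asymptotically centred normal, with bounded variance, uniformly over that class.
\item In point 2, $\Theta$ may be an arbitrarily small ball. The obstruction is therefore present around every point with positive coefficients.
\end{enumerate}

\subsection{The parametric rate below the threshold}
The slow rate in Theorem \ref{th2} comes entirely from the point $\beta=0$. The next two results use the following assumption.
\begin{description}
\item[A4.] The model is (\ref{int}), $\max_j\beta_j\ge\delta$ for a fixed $\delta>0$, and $\xi_0$ has moments of all orders.
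\end{description}

\begin{theo}\label{th3}
Assume {\bf A4} and that the intercept is $\gamma$-H\"older for some $\gamma\in(0,1]$. Take $K>1+1/(2\gamma)$ and $\ell=\lceil T^{2\gamma/(2\gamma+1)}\rceil$. Then $\sqrt T(\check\beta-\beta)\approx\mathcal N(0,\check V_T)$, with $\check V_T$ given in (\ref{Vcheck}).
\end{theo}

\begin{theo}\label{th4}
Assume {\bf A4} and that $\xi_0$ has a density bounded away from zero on compact sets. Let $(\alpha_t)$ be any sequence compatible with {\bf A1}. For every $\epsilon>0$, there are $\eta>0$ and $K$, not depending on the coefficients, such that with $\lambda=2^{\lceil\eta\log_2T\rceil}$,
$$\breve\beta-\beta=O_\P(T^{-1/2+\epsilon}).$$
\end{theo}

At points with positive coefficients, the model is locally asymptotically normal (LAN) for a Gaussian noise \cite[Proposition 2]{T1}, so the rate $T^{-1/2}$ cannot be beaten. Combining this with Theorems \ref{th1}--\ref{th3} gives the minimax rates in probability.

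\begin{cor}
Consider the Gaussian model (\ref{int}) with $\alpha_t\in[1/2,2]$ and $\sum_j\beta_j\le\bar c$, where $0<\bar c<1$. For every $\gamma\in(0,1]$, the minimax rate for $\beta$ over $\gamma$-H\"older intercepts is $T^{-\min(1/2,2\gamma)}$. It becomes $T^{-1/2}$ under the restriction $\max_j\beta_j\ge\delta$, for any $\delta\in(0,\bar c)$. Over $\mathcal P_T(e_T)$, with $e_T\le T^{1-\eta}$ for some $\eta>0$, the minimax rate is $T^{-1/2}+e_T/T$.
\end{cor}

\paragraph{Note.} We do not know whether the factor $T^\epsilon$ in Theorem \ref{th4} can be removed for a Gaussian noise. We also leave open the optimal variance in Theorem \ref{th3} for $\gamma\le1/4$, and the extension of that theorem to time-varying lag coefficients.

\appendix
\section{Auxiliary results}
The constants $c,C>0$ may change from line to line. They do not depend on $T$, $\ell$ or the coefficient sequence. We write $\Lambda$ for a quantity of the form $\ell^C$, and we take $\ell\ge\ell_0$ with $\ell_0$ large. The lemmas of this section hold for every sequence in $\Theta^\Z$.

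As in \cite{Wu}, we compare the process with a modified one, marked by a tilde. In \emph{coupling I}, the coefficients are replaced by another sequence $(\tilde\theta_t)$. In \emph{coupling II}, the variables $\xi_i$, $i\le s$, are replaced by an independent copy.

\subsection{Dependence and the pilot estimator}
\begin{lem}\label{l1}
There are $r_0>1$ and $\rho<1$ such that the following hold.
\begin{enumerate}
\item $\|Y_t\|_{r_0}\le C$. The norm $\|Y_t-\tilde Y_t\|_{r_0}$ is at most $C\sum_{j\ge0}\rho^j|\theta_{t-j}-\tilde\theta_{t-j}|$ in coupling I, and at most $C\rho^{(t-s)_+}$ in coupling II.
\item $\E[S_{t+j+1}|\F_t]\le C\rho^jS_{t+1}+C$.
\item For each $R$, $\E[U_{t+p+1}U_{t+p+1}'|\F_t]\ge c_RI$ on $\{S_{t+1}\le R\}$, with $c_R>0$. In particular, $\E U_tU_t'\ge cI$.
\item If the functions $f_t$ are bounded by $B$ and $B$-Lipschitz, then for $d\ge2$,
$$\Big\|\sum_{t=s+1}^{s+n}\big(f_t(U_t)-\E f_t(U_t)\big)\Big\|_d\le C_dB\sqrt n .$$
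\end{enumerate}
\end{lem}
\paragraph{Proof.} Choose $r_0\in(1,2]$ and $c_0\in(0,1)$ with $\|\xi_0^2\|_{r_0}\sum_{j\ge1}a_j\le c_0$ on $\Theta$. Since $\xi_t$ is independent of the past, $\|Y_t\|_{r_0}\le C+c_0\max_{1\le j\le p}\|Y_{t-j}\|_{r_0}$. Whenever the two processes share $\xi_t$, we also have
$$\|Y_t-\tilde Y_t\|_{r_0}\le c_0\max_{1\le j\le p}\|Y_{t-j}-\tilde Y_{t-j}\|_{r_0}+C|\theta_t-\tilde\theta_t| .$$
Iteration gives point 1 with $\rho=c_0^{1/p}$. The same recursion for conditional means gives point 2.

For point 3, let $x=(x_0,\ldots,x_p)'$ be a unit vector. The quantity $\E[(x'U_{t+p+1})^2|\F_t]$ is continuous in $(x,\mathcal X_{t+1},\theta_{t+1},\ldots,\theta_{t+p})$, which ranges over a compact set. If it vanished, then $x_0+\sum_jx_jY_{t+p+1-j}$ would be zero almost surely. The most recent $Y$ with a nonzero coefficient would then be a function of the past, which contradicts $v>0$. Hence the minimum is positive. The unconditional bound follows from $\E S_t\le C$.

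For point 4, write $f_t(U_t)-\E f_t(U_t)=\sum_{j\ge1}D_{t,j}$, where $D_{t,j}=\E[f_t(U_t)|\F_{t-j}]-\E[f_t(U_t)|\F_{t-j-1}]$. Coupling II gives $\|D_{t,j}\|_d\le CB\rho^{j/d}$. Apply Burkholder's inequality to $\sum_tD_{t,j}$ for each $j$, and sum over $j$. $\square$

\begin{lem}\label{l2}
If $d\ge2$ and $\E|\xi_0|^{2d}<\infty$, then
$$\|\hat\theta_t-\theta_t\|_d\le C_d\,k\Big(\ell^{-1/2}+\max_{t-\ell\le i\le t}|\theta_i-\theta_t|\Big).$$
Moreover, $w_t$ is a $\Lambda$-Lipschitz function of $(Y_{t-1},\ldots,Y_{t-\ell-p})$.
\end{lem}
\paragraph{Proof.} Write $\min(y_i,\ell)=U_i'\theta_i+\zeta_i$. Then $|\zeta_i|\le C(1+\xi_i^2)$ and $|\E[\zeta_i|\F_{i-1}]|\le C/\ell$. By Burkholder's inequality, $\|\ell^{-1}\sum_iU_i\zeta_i\|_d\le C\ell^{-1/2}$.

By Lemma \ref{l1}, the matrix $A=\ell^{-1}\sum_iU_iU_i'$ satisfies $A\ge cI$ outside an event of probability $O(\ell^{-d/2})$. On that event, the error is at most $Ck$. Elsewhere we use the expression of the error before projection,
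$$(A+\ell^{-1}I)^{-1}\ell^{-1}\Big(\sum_iU_iU_i'(\theta_i-\theta_t)+\sum_iU_i\zeta_i-\theta_t\Big).$$
The projection does not increase the error, because $\Theta\subset[0,k]^{p+1}$.

Finally, $U_i$ and $\min(y_i,\ell)$ are bounded by $\ell$ and $C\ell$-Lipschitz in the $Y$'s, and the inverse in the definition of $\hat\theta_t$ has norm at most one. This gives the last assertion. $\square$

\subsection{Stability of the recursion}
Let $\Pi_{s,t}=(I-\ell^{-1}w_tm_tm_t')\cdots(I-\ell^{-1}w_{s+1}m_{s+1}m_{s+1}')$, with $\Pi_{t,t}=I$. Each factor has norm at most one.

\begin{lem}\label{l3}
For every $d\ge2$, $\|\Pi_{s,t}\|_d\le C_d\exp\big(-c_d(t-s)/(\ell k^2)\big)$.
\end{lem}
\paragraph{Proof.} Fix $x$ and set $x_t=\Pi_{s,t}x$. Then
$$|x_t|^2\le|x_{t-1}|^2-\frac{(m_t'x_{t-1})^2}{4\ell k^2},\qquad |x_{t+p}-x_t|\le\frac{pk^2}{\ell}|x_t| .$$
By Lemma \ref{l1}, there are constants $n>p$ and $B$ such that $\E[S_{t+n+1}|\F_t]\le S_{t+1}/2+B$. Point 3 of that lemma and the two inequalities above show that, for $\ell\ge\ell_0$,
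$$\E[|x_{t+n}|^2|\F_t]\le\big(1-\eta\mathbf 1_{\{S_{t+1}\le4B\}}\big)|x_t|^2,\qquad \eta=\frac{c}{\ell k^2}\le1 .$$
Put $Q_t=(1+\eta S_{t+1}/(2B))|x_t|^2$. Since $|x_{t+n}|\le|x_t|$,
$$\E[Q_{t+n}|\F_t]\le\Big(1-\eta\mathbf 1_{\{S_{t+1}\le4B\}}+\frac{\eta S_{t+1}}{4B}+\frac\eta2\Big)|x_t|^2\le\Big(1-\frac\eta6\Big)Q_t .$$
The last inequality is checked separately for $S_{t+1}\le4B$ and $S_{t+1}>4B$. As $\E Q_s\le C|x|^2$, the result follows for $d=2$. The bound $|\Pi_{s,t}|\le1$ extends it to all $d$. $\square$

\medskip
The recursion (\ref{lms}) therefore has the solution $q_t^\infty=\ell^{-1}\sum_{i\le t}\Pi_{i,t}w_im_in_i'$, started in the infinite past, and $\|q_t^\infty\|_d\le C_dk^4$. We have $q_t^\infty-q_t=\Pi_{t_0,t}q_{t_0}^\infty$. Hence using $q^\infty$ and summing over $1\le t\le T$ changes each of the three sums in (\ref{key}) by at most $\Lambda$ in $L^1$. This is negligible in Theorem \ref{th1}, and from now on $q_t$ stands for $q_t^\infty$.

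\begin{lem}\label{l4}
Let $F_t$ be an entry of $q_t$, $z_tn_t'$ or $\varsigma_t^2z_tz_t'$. In coupling I,
$$\E|F_t-\tilde F_t|\le\Lambda\sum_{j\ge0}e^{-j/\Lambda}|\theta_{t-j}-\tilde\theta_{t-j}| .$$
Moreover, $|\mathrm{Cov}(F_s,F_t)|\le\Lambda e^{-|t-s|/\Lambda}$.
\end{lem}
\paragraph{Proof.} Let $A_i=w_im_iU_i'$. In either coupling, subtracting the two recursions gives
$$|q_t-\tilde q_t|\le C\sum_{i\le t}|\Pi_{i,t}|\,|A_i-\tilde A_i|\,(1+|\tilde q_{i-1}|).$$
Fix $r_1\in(1,r_0)$. Lemmas \ref{l2} and \ref{l3} and H\"older's inequality yield
$$\|q_t-\tilde q_t\|_{r_1}\le\Lambda\sum_{j\ge0}e^{-j/\Lambda}\|Y_{t-j}-\tilde Y_{t-j}\|_{r_0}.$$
Each $F_t$ is a polynomial in $(q_t,q_{t-1},w_t,U_t,\theta_t)$, and these variables have all moments. A second use of H\"older's inequality gives the same bound for $\E|F_t-\tilde F_t|$, up to an additional term $\Lambda|\theta_t-\tilde\theta_t|$. Lemma \ref{l1} now gives the first assertion.

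In coupling II with $s<t$, we obtain $\E|F_t-\tilde F_t|\le\Lambda e^{-(t-s)/\Lambda}$. Interpolation with $\|F_t\|_4\le\Lambda$ gives a bound of the same form in $L^2$. Since $\tilde F_t$ is independent of $F_s$, the covariance bound follows. $\square$

\begin{lem}\label{l5}
Set $J_\ell(\theta)=\E_\theta z_0n_0'$ and $\Omega_\ell(\theta)=\E_\theta\varsigma_0^2z_0z_0'$. For $\ell\ge\ell_0$ and $\theta\in\Theta$, we have $J_\ell(\theta)+J_\ell(\theta)'\ge cI$. Under {\bf A3}, both $J_\ell$ and $\Omega_\ell$ converge to $\Sigma$ uniformly on $\Theta$ as $\ell\to\infty$.
\end{lem}
\paragraph{Proof.} We work in the stationary model, and all bounds are uniform in $\theta$. Define
$$w_t^\circ=(\varsigma_t+1/k)^{-2},\qquad q^\circ=(\E w_0^\circ m_0m_0')^{-1}\E w_0^\circ m_0n_0',\qquad o_t=n_t-(q^\circ)'m_t .$$
Since $c\le w_t^\circ\le k^2$, Lemma \ref{l1} gives $|q^\circ|\le Ck^2$. By Lemma \ref{l2}, $\|w_t-w_t^\circ\|_2\le k^C\ell^{-1/2}$.

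Let $\Delta_t=q_t-q^\circ$ and $d_t=\Delta_{t-1}'m_t$, so that $z_t=w_t(o_t-d_t)$. By stationarity, $\Delta_t$ and $\Delta_{t-1}$ have the same mean squared Frobenius norm. Expanding $\Delta_t=\Delta_{t-1}+\ell^{-1}m_tz_t'$, we obtain
$$\E w_t|d_t|^2=\E w_to_t'd_t+\frac1{2\ell}\E|m_t|^2|z_t|^2=\E\,\mathrm{tr}(\Delta_{t-1}'B_t)+O(k^C\ell^{-1/2}).$$
Here $B_t=w_t^\circ m_to_t'$ is centred. The last expectation does not depend on $t$, so we may average it over $1\le t\le n=\lceil\sqrt\ell\rceil$. Replacing $\Delta_{t-1}$ by $\Delta_0$ in this average costs $k^Cn/\ell$. Moreover, $\|n^{-1}\sum_{t\le n}B_t\|_2\le k^Cn^{-1/2}$ by Lemma \ref{l1}. Hence $\E|d_t|^2\le k^C\ell^{-1/4}$, and so
$$\|z_t-w_t^\circ o_t\|_2\le k^C\ell^{-1/8}.$$
Since $k=\log\ell$, it follows that
$$J_\ell=\E w_0^\circ o_0o_0'+o(1),\qquad \Omega_\ell=\E(\varsigma_0w_0^\circ)^2o_0o_0'+o(1).$$
The matrix $\E w_0^\circ o_0o_0'$ is at least $cI$ by point 3 of Lemma \ref{l1}. This proves the first assertion.

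Both $w_0^\circ$ and $(\varsigma_0w_0^\circ)^2$ are at most $\varsigma_0^{-2}$, and they converge to it uniformly on $\{\varsigma_0\ge\epsilon\}$ for each $\epsilon>0$. Under {\bf A3}, the matrices $\E w_0^\circ U_0U_0'$ and $\E(\varsigma_0w_0^\circ)^2U_0U_0'$ therefore converge uniformly to $\E U_0U_0'/\varsigma_0^2$. This limit lies between $cI$ and $CI$, and $\Sigma(\theta)$ is its Schur complement. The second assertion follows. $\square$

\medskip
By Lemma \ref{l4}, each $J_\ell$ is continuous. Hence so is $\Sigma$ under {\bf A3}.

\section{Proof of Theorem \ref{th1}}
\paragraph{The nuisance term.} We first prove that
\begin{equation}\label{bias}
\E\Big|\sum_{t=1}^T(q_t-q_{t-1})'\alpha_t\Big|\le\Lambda(\En_T+\log T).
\end{equation}
Let $\mu_t=\E q_t$ and $\bar q_t=q_t-\mu_t$. Summation by parts gives
$$\sum_{t=1}^T(\bar q_t-\bar q_{t-1})'\alpha_t=\bar q_T'\alpha_T-\bar q_0'\alpha_0-\sum_{t=1}^T\bar q_{t-1}'(\alpha_t-\alpha_{t-1}).$$
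By Lemma \ref{l4}, its $L^2$ norm is at most $\Lambda(1+\En_T^{1/2})$.

To treat the means, consider a finitely supported sequence $f$ on $\Z$, with Fourier transform $\hat f$. Parseval's identity gives
$$\En(f):=\sum_{s<t}\frac{|f_t-f_s|^2}{(t-s)^2}=\frac1{2\pi}\int_{-\pi}^\pi\Big(\pi|u|-\frac{u^2}2\Big)|\hat f(u)|^2du\ge\frac14\int_{-\pi}^\pi|u|\,|\hat f(u)|^2du .$$
Since $|1-e^{iu}|\le|u|$, the Cauchy--Schwarz inequality yields, for two such sequences,
\begin{equation}\label{young}
\Big|\sum_t(f_t-f_{t-1})g_t\Big|\le\En(f)^{1/2}\En(g)^{1/2}.
\end{equation}
We apply this entrywise to $f=\mu\mathbf 1_{[0,T]}$ and $g=\alpha\mathbf 1_{[1,T]}$. Extending a bounded sequence by zero adds at most $C\log T$ times its squared supremum to the energy. Thus $\En(g)\le\En_T+C\log T$.

Next, Lemma \ref{l4}, applied to a shift of the coefficient sequence, gives
$$|\mu_t-\mu_s|\le\Lambda\sum_{j\ge0}e^{-j/\Lambda}|\theta_{t-j}-\theta_{s-j}| .$$
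For every $j\ge0$,
$$\sum_{0\le s<t\le T}\frac{|\theta_{t-j}-\theta_{s-j}|^2}{(t-s)^2}\le\En_T+C\log T,$$
where the logarithm accounts for the pairs with $s-j<0<t-j$. By Minkowski's inequality, $\En(f)\le\Lambda(\En_T+\log T)$. Now (\ref{young}) completes the proof of (\ref{bias}).

\paragraph{The two averages.} Let $J_T$ and $\Omega_T$ be the averages of $J_\ell(\theta_t)$ and $\Omega_\ell(\theta_t)$ over $1\le t\le T$, and put
\begin{equation}\label{VT}
V_T=v\,J_T^{-1}\Omega_T(J_T^{-1})' .
\end{equation}
By Lemma \ref{l5}, $|J_T^{-1}|\le C$. Note that $T^{-1}\sum_t|\theta_{t-j}-\theta_t|\le j(\En_T/T)^{1/2}$. We use Lemma \ref{l4} with constant sequences $\tilde\theta$ for the means, and its covariance bound for the fluctuations. This gives
\begin{equation}\label{lln}
\E\Big|\frac1T\sum_tz_tn_t'-J_T\Big|+\E\Big|\frac1T\sum_t\varsigma_t^2z_tz_t'-\Omega_T\Big|\le\Lambda\Big(\frac{1+\En_T}{T}\Big)^{1/2}.
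\end{equation}
The right-hand side tends to zero in all three cases of the theorem. The matrices $\Omega_T$ are bounded: this is clear for fixed $\ell$, and it follows from Lemma \ref{l5} in case 3.

\paragraph{Conclusion.} The martingale in (\ref{key}) has variance $O(T)$. Point 1 thus follows from (\ref{bias}) and (\ref{lln}).

In cases 2 and 3, the nuisance term in (\ref{key}) is $o_\P(\sqrt T)$. To check the Lindeberg condition, split according to whether $|\varsigma_tz_t|\le T^{1/4}$. For each $\epsilon>0$,
$$\frac1T\sum_t\E\,|\varsigma_tz_tZ_t|^2\mathbf 1_{\{|\varsigma_tz_tZ_t|>\epsilon\sqrt T\}}\le C\,\E Z_0^2\mathbf 1_{\{|Z_0|>\epsilon T^{1/4}\}}+\frac{\Lambda}{\sqrt T}\longrightarrow0 .$$
We apply the martingale central limit theorem \cite[Chapter 3]{HH} along subsequences on which $J_T$ and $\Omega_T$ converge. It gives $\sqrt T(\hat\beta-\beta)\approx\mathcal N(0,V_T)$. In case 3, $V_T-v\Sigma_T^{-1}\to0$ by Lemma \ref{l5}. $\square$

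\section{Proof of Theorem \ref{th2}}
\subsection{Proof of point 1}
Write $\epsilon=\epsilon_T$ and $b=\kappa^2\epsilon^2$, with $\kappa\le1$, and take $\alpha_0=1$. We may assume $X_0=0$, since this changes the law of the sample by $O(b)$ in total variation. Fix an integer $K>1/\eta$. Let $\nu$ be the uniform law on $[1-\epsilon,1+\epsilon]$ and let $\varphi_a$ be the $\mathcal N(0,a)$ density. Set $\psi_j(x)=\int\partial_a^j\varphi_a(x)\,\nu(da)$.

We work on the set $\mathcal A=\{\max_tx_t^2\le5\log T\}$. On this set, for $|a-1|\le\epsilon+5b\log T$ and fixed $j$,
\begin{equation}\label{der}
|\partial_a^j\varphi_a(x_t)|\le C(\log T)^j\psi_0(x_t).
\end{equation}

\paragraph{The prior for $\beta_1=b$.} We take the $\alpha_t$ i.i.d.\ with law $\nu$. By Taylor's formula and (\ref{der}), the density of the sample satisfies, uniformly on $\mathcal A$,
\begin{equation}\label{f1}
f_1(x)=\prod_{t=1}^T\int\varphi_{a+bx_{t-1}^2}(x_t)\,\nu(da)=(1+o(1))\prod_{t=1}^T\sum_{j=0}^Kc_j^2\,x_{t-1}^{2j}\,\psi_j(x_t),
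\end{equation}
where $c_j=(b^j/j!)^{1/2}$. Indeed, each factor has relative error $O((b\log^2T)^{K+1})=o(1/T)$.

\paragraph{The prior for $\beta=0$.} Since $x^2\varphi_a(x)=(a+2a^2\partial_a)\varphi_a(x)$, the operator $D_{ij}=\partial_a^j(a+2a^2\partial_a)^i$ satisfies
$$\int D_{ij}\varphi_a(x)\,\nu(da)=x^{2i}\psi_j(x).$$
For $0\le i,j\le K$, let $P_{ij}$ be the polynomial of degree at most $2K$ such that
$$\int hP_{ij}\,d\nu=\int D_{ij}h\,d\nu\quad\mbox{for every polynomial $h$ of degree at most $2K$.}$$
Then $P_{00}=1$ and $\int P_{0j}\,d\nu=0$ for $j\ge1$. The operator $D_{ij}$ has order $i+j$. Expanding $P_{ij}$ in Legendre polynomials of $(a-1)/\epsilon$ therefore shows that $|P_{ij}|\le C\epsilon^{-i-j}$ on the support of $\nu$.

Let $\omega_{t,j}$, for $2\le t\le T$ and $1\le j\le K$, be independent uniform signs. Set $\omega_{t,0}=1$ for all $t$, and $\omega_{1,j}=\omega_{T+1,j}=0$ for $j\ge1$. Define
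$$\pi_t(a)=\sum_{i,j=0}^K\omega_{t+1,i}\,\omega_{t,j}\,c_ic_jP_{ij}(a).$$
The term $(0,0)$ equals one, and the others are at most $C\kappa^{i+j}$ in absolute value. We fix $\kappa$ so small that $\pi_t\ge1/2$ on the support of $\nu$.

The prior has the positive density $\E_\omega\prod_t\pi_t(\alpha_t)$ with respect to $\nu^{\otimes T}$. Since $\E_\omega\omega_{t,i}\omega_{t,j}=\mathbf 1_{\{i=j\}}$ for $2\le t\le T$, its total mass is
$$\sum_{j_2,\ldots,j_T}\ \prod_{t=1}^Tc_{j_{t+1}}c_{j_t}\int P_{j_{t+1}j_t}\,d\nu,\qquad j_1=j_{T+1}=0 .$$
If some $j_t$ is nonzero, the last such index gives a factor $\int P_{0j_t}\,d\nu=0$. Hence the mass is one.

\paragraph{Comparison of the two mixtures.} Under this prior and $\beta=0$, the density of the sample is $f_0(x)=\E_\omega\prod_t\int\varphi_a(x_t)\pi_t(a)\,\nu(da)$. Expand $a\mapsto\varphi_a(x_t)$ at $a=1$ to order $2K$. On $\mathcal A$, by (\ref{der}), the $h$th derivative of the remainder is at most $C\epsilon^{2K+1-h}(\log T)^{2K+1}\psi_0(x_t)$ for $h\le 2K$. The definition of $P_{ij}$ then gives
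$$\int\varphi_a(x_t)\pi_t(a)\,\nu(da)=\sum_{i,j=0}^K\omega_{t+1,i}\,\omega_{t,j}\,c_ic_j\,x_t^{2i}\psi_j(x_t)+O\big((\epsilon\log T)^{2K+1}\big)\psi_0(x_t).$$
The left-hand side is at least $\psi_0(x_t)/2$. The relative error is therefore $o(1/T)$, uniformly in $t$ and $\omega$.

Multiply over $t$ and average over $\omega$. The main terms give exactly the last product in (\ref{f1}). Thus $f_0/f_1\to1$ uniformly on $\mathcal A$. A Gaussian tail bound gives $\int_{\mathcal A}f_0\to1$, and so $\int\min(f_0,f_1)\to1$. $\square$

\subsection{Proof of point 2}
Sufficiency follows from Theorem \ref{th1}, with $\ell$ chosen from $e_T$. Conversely, suppose that $\tilde\beta$ is efficient on $\mathcal P_T(e_T)$, and pass to a subsequence on which $e_T\ge c\sqrt T$. Fix an interior point $\theta=(a,\beta')'$ of $\Theta$. Let $\Sigma=\Sigma(\theta)$ and
$$\phi(N)=\frac{N-q}{(a+\beta'N)^2},\qquad q=\frac{\E_\theta N_0\sigma_0^{-4}}{\E_\theta\sigma_0^{-4}}\ne0 .$$

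The submodel with constant coefficients is LAN at $\theta$, and $\tilde\beta$ is regular in it. By the convolution theorem (\cite{Haj}, \cite[Section 2.3]{BKRW}), the normalized error of a regular estimator is the efficient influence statistic plus an asymptotically independent term. That term vanishes when the limit law is the optimal normal law. Hence, under $\P_\theta$,
\begin{equation}\label{lin}
\sqrt T(\tilde\beta-\beta)=\Sigma^{-1}T^{-1/2}\sum_{t=p+1}^T\phi(N_t)(Y_t-\sigma_t^2)+o_\P(1).
\end{equation}

The function $x\mapsto\E_\theta\phi(xN_0)$ is holomorphic on $\mathrm{Re}\,x>0$, and it tends to $-q/a^2\ne0$ as $x\downarrow0$. We can therefore choose $x<1$ such that $\E_\theta\phi(xN_0)\ne0$ and $(xa,\beta')'\in\Theta$.

Divide the times after $p$ into blocks of a fixed length $n$. Independently on each complete block, replace the intercept $a$ by $xa$ with probability $h/\sqrt T$, where $h>0$. The resulting mixture has likelihood ratio
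$$\prod_j\big(1+hT^{-1/2}(R_j-1)\big)$$
with respect to $\P_\theta$, where $R_j$ is the conditional likelihood ratio of a modified block $j$. Since $x<1$, the $R_j-1$ are bounded. They are also stationary ergodic martingale differences. The logarithm of the ratio is thus
$$hT^{-1/2}\sum_j(R_j-1)-\frac{h^2}{2n}\mathrm{Var}(R_1)+o_\P(1).$$
By (\ref{lin}), the martingale central limit theorem and Le Cam's third lemma, $\sqrt T(\tilde\beta-\beta)$ converges under the mixture to $\mathcal N(h\Sigma^{-1}\Delta_n,2\Sigma^{-1})$, where
$$\Delta_n=\frac1n\E_\theta\Big[R_1\sum_{t=p+1}^{p+n}\phi(N_t)(Y_t-\sigma_t^2)\Big]=\frac{(x-1)a}{n}\sum_{t=p+1}^{p+n}\E^*\phi(N_t).$$
Here $\E^*$ refers to the process whose intercept switches to $xa$ after time $p$. Multiplying the intercept of a stationary ARCH process by $x$ multiplies $N_0$ by $x$. So Lemma \ref{l1} gives $\Delta_n\to(x-1)a\,\E_\theta\phi(xN_0)$ as $n\to\infty$. We fix $n$ with $\Delta_n\ne0$.

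On the other hand, $\En_T\le7\sum_t(\alpha_t-a)^2\le Ch\sqrt T$ with prior probability tending to one. For small $h$, the prior therefore concentrates on parameters in $\mathcal P_T(e_T)$ for which $\Sigma_T\to\Sigma$. Efficiency then forces the limit under the mixture to be $\mathcal N(0,2\Sigma^{-1})$, a contradiction. $\square$

\section{Proofs of Theorems \ref{th3} and \ref{th4}}
\subsection{Properties of the product equations}
We keep the notation $\tau=t-H$. Let $\varepsilon_t=Y_t-\sigma_t^2$, and let $g_t^0(b)$ be (\ref{g}) with each $e_j(b,x)$ replaced by $e_j(b,\alpha_j)$. Since $e_j(\beta,\alpha_j)=\varepsilon_j$, the $g_t^0(\beta)$ are martingale differences.

The variable $\Xi_t=\prod_{j=\tau}^t(1+\xi_j^2)$ is independent of $\F_{\tau-1}$ and has all moments. We have $Y_j\le C\Xi_tS_\tau$ for $\tau-p\le j\le t$. Put $D=S_\tau^{-1}\max_{\tau\le j\le t}|\alpha_j-x|$. For $|b|\le2$ and derivatives in $b$ of order $i\le2$, we obtain
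\begin{equation}\label{gb}
|\partial^ig_t^0(b)|\le C\,\Xi_t^K,\qquad |\partial^ig_t(b,x)-\partial^ig_t^0(b)|\le C\,\Xi_t^K(D+D^K).
\end{equation}
If $x$ is $\F_{\tau-1}$-measurable, (\ref{prodid}) gives
\begin{equation}\label{gm}
\big|\E[g_t(\beta,x)|\F_{\tau-1}]\big|\le CD^K .
\end{equation}
Finally, if $F_t$ is $\F_t$-measurable, the variables $F_t-\E[F_t|\F_{\tau-1}]$ are uncorrelated at lags larger than $H$. Hence
\begin{equation}\label{unc}
\Big\|\sum_t\big(F_t-\E[F_t|\F_{\tau-1}]\big)\Big\|_2\le C\sqrt T\max_t\|F_t\|_2 .
\end{equation}

The next lemma is the step that uses $\beta\ne0$.

\begin{lem}\label{l6}
The matrix $A_t=-\E[\partial g_t^0(\beta)|\F_{\tau-1}]$ is bounded and lower triangular. Its diagonal entries are at least
$$c\,S_\tau^{-K}\min_{\tau\le j\le t}\E[\sigma_j^{2K}|\F_{\tau-1}].$$
\end{lem}
\paragraph{Proof.} Boundedness follows from (\ref{gb}). The terms of the derivative which keep the factor $\varepsilon_t$ have conditional mean zero. So
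$$(A_t)_{ih}=S_\tau^{-K}\sum_{r=1}^p\E\Big[Y_{t-h}\prod_{j=0}^{K-2}\varepsilon_{t-i-jr}\,\Big|\,\F_{\tau-1}\Big].$$
For $h>i$, conditioning on $\F_{t-i-1}$ gives zero.

For $h=i$, we integrate backwards in time. With $\mu_d=\E\xi_0^{2d}$,
$$\E[Y_n^d|\F_{n-1}]=\mu_d\,\sigma_n^{2d},\qquad \E[Y_n^d\varepsilon_n|\F_{n-1}]=(\mu_{d+1}-\mu_d)\,\sigma_n^{2d+2}.$$
The difference $\mu_{d+1}-\mu_d=\E(\xi_0^{2d}-1)(\xi_0^2-1)$ is nonnegative, and it is positive for $d\ge1$. Both operations therefore map polynomials in the $Y$'s with nonnegative coefficients to polynomials of the same kind. Discarding monomials at any stage thus gives a lower bound. In particular, all $p$ terms of the sum are nonnegative.

Choose $r$ with $\beta_r\ge\delta$. The first integration turns $Y_{t-i}$ into $v\sigma_{t-i}^4$. At each later stage, we keep only the monomial $\beta_r^dY_{n-r}^d$ of $\sigma_n^{2d}$. The factor $\varepsilon_{n-r}$ turns it into a multiple of $\sigma_{n-r}^{2d+2}$, with a coefficient bounded below. After the $K-1$ factors, we are left with at least $c\,\sigma_{t-i-(K-2)r}^{2K}$. $\square$

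\medskip
We also need a fact about Newton's method. Suppose that $|\partial G(\beta)^{-1}|$ and $\sup_{|b|\le2}|\partial^2G(b)|$ are $O_\P(1)$. Suppose also that $G(\beta)=O_\P(\rho_T)$ and $b^{(0)}-\beta=O_\P(\delta_T)$, where $\rho_T,\delta_T\to0$. Taylor's formula gives
$$b^{(j+1)}-\beta=-\partial G(\beta)^{-1}G(\beta)+O_\P\big(\rho_T|b^{(j)}-\beta|+|b^{(j)}-\beta|^2\big).$$
By induction, $b^{(j)}-\beta=O_\P(\rho_T+\delta_T^{2^j})$. Hence
\begin{equation}\label{newton}
b^{(K)}-\beta=-\partial G(\beta)^{-1}G(\beta)+o_\P(\rho_T)+O_\P(\delta_T^K).
\end{equation}

\subsection{Proof of Theorem \ref{th3}}
Let $\delta_T=T^{-\gamma/(2\gamma+1)}\log T$. The choice of $K$ gives $\delta_T^K=o(T^{-1/2})$. By Lemma \ref{l2}, $b^{(0)}-\beta=O_\P(\delta_T)$. By the same lemma, for $x=\hat\alpha_\tau$ we have $\|D\|_d\le C_d\delta_T$ for every $d$.

Apply (\ref{unc}) to $F_t=g_t(\beta,\hat\alpha_\tau)-g_t^0(\beta)$, and use (\ref{gb}) and (\ref{gm}). This gives
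$$G(\beta)=\frac1T\sum_tg_t^0(\beta)+O_\P\big(\delta_TT^{-1/2}+\delta_T^K\big).$$
By (\ref{gb}), we also have $\partial G(\beta)=T^{-1}\sum_t\partial g_t^0(\beta)+o_\P(1)$, and the second derivatives of $G$ are $O_\P(1)$ uniformly on $|b|\le2$.

Define
\begin{equation}\label{Vcheck}
\check J_T=\frac1T\sum_t\E A_t,\qquad \check\Omega_T=\frac1T\sum_t\E\,g_t^0(\beta)g_t^0(\beta)',\qquad \check V_T=\check J_T^{-1}\check\Omega_T(\check J_T^{-1})' .
\end{equation}
The conditional means of $\partial g_t^0(\beta)$ and $g_t^0(\beta)g_t^0(\beta)'$ given $\F_{\tau-1}$ are polynomials in $U_\tau$ with bounded coefficients. So (\ref{unc}) and point 4 of Lemma \ref{l1} give
$$\partial G(\beta)=-\check J_T+o_\P(1),\qquad \frac1T\sum_tg_t^0(\beta)g_t^0(\beta)'=\check\Omega_T+o_\P(1).$$

We have $\sigma_j^2\ge c$ and $\E S_\tau^{-K}\ge(\E S_\tau)^{-K}\ge c$. By Lemma \ref{l6}, $\check J_T$ is bounded and triangular, with diagonal entries at least $c$. Its inverse is therefore bounded. Finally, the $g_t^0(\beta)$ are bounded in $L^4$. The martingale central limit theorem and (\ref{newton}), with $\rho_T=T^{-1/2}$, complete the proof. $\square$

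\subsection{Proof of Theorem \ref{th4}}
\paragraph{The number of selected times.} Write $\lambda=2^n$. Suppose that $S_{s+1}\le\lambda$, and consider the event
$$2^{j-1}\le Y_{s+j}\le2^j\quad\mbox{for }1\le j\le n+p .$$
It implies $\chi_{s+n+p+1}=1$. We bound the conditional probability of each constraint, given the previous ones.
\begin{itemize}
\item For $j\le p$, we have $c\le\sigma_{s+j}^2\le C\lambda$. The assumption on the density gives a probability at least $c\lambda^{-1/2}$.
\item For $j>p$, we have $c2^j\le\sigma_{s+j}^2\le C2^j$, because $\max_r\beta_r\ge\delta$. The probability is at least $c$.
\end{itemize}
For large $\lambda$, the event thus has conditional probability at least $\lambda^{1-\kappa}$, where $\kappa>1$ depends neither on $\eta$ nor on $K$. We choose $\eta$ with $(\kappa+1)\eta<\min(\epsilon,1/2)$, and then $K\ge1/(2\eta)$.

Divide the sample into blocks of length $n+p+1$. Since $\E S_t\le C$, with probability tending to one at least half of the blocks start from a state with $S_{s+1}\le\lambda$. The number of blocks on which the event occurs differs from the sum of its conditional probabilities by $O_\P(\sqrt T)$. Hence $\P(\nu_T\ge T\lambda^{-\kappa})\to1$.

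Set $\rho_T=\lambda^\kappa T^{-1/2}$, so that $\rho_T=o(1/\lambda)$. Let $F_\tau$ be $\F_{\tau+H}$-measurable, with $\|\chi_\tau F_\tau\|_2\le C$. By (\ref{unc}),
\begin{equation}\label{rare}
\frac1{\nu_T}\sum_\tau\chi_\tau F_\tau=\frac1{\nu_T}\sum_\tau\chi_\tau\E[F_\tau|\F_{\tau-1}]+O_\P(\rho_T).
\end{equation}
On $\{\chi_\tau=1\}$ we have $\lambda\le S_\tau\le C\lambda$. Iterating the inequality $\sigma_j^2\ge\delta Y_{j-r}$, for a lag $r$ with $\beta_r\ge\delta$, also gives on this event
\begin{equation}\label{low}
\E[\sigma_j^2|\F_{\tau-1}]\ge c\lambda,\qquad \tau\le j\le\tau+H .
\end{equation}

\paragraph{The initial value.} The vector $N_{\tau+p}-\E[N_{\tau+p}|\F_{\tau-1}]$ is the image of $(\varepsilon_{\tau+p-1},\ldots,\varepsilon_\tau)'$ under a bounded deterministic triangular matrix with unit diagonal. These innovations are conditionally uncorrelated. By (\ref{low}) and Jensen's inequality, their conditional variances are at least $c\lambda^2$ on $\{\chi_\tau=1\}$. On this event, therefore,
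$$\E[N_{\tau+p}N_{\tau+p}'|\F_{\tau-1}]\ge c\lambda^2I,\qquad \big|\E[N_{\tau+p}(Y_{\tau+p}-N_{\tau+p}'\beta)|\F_{\tau-1}]\big|\le C\lambda .$$
Divide by $\lambda^2$ and apply (\ref{rare}). We obtain $b^{(0)}-\beta=O_\P(1/\lambda)$.

\paragraph{The Newton steps.} For $x=0$, we have $D\le C/\lambda$ on $\{\chi_\tau=1\}$. By (\ref{gb}), (\ref{gm}) and (\ref{rare}),
$$G(\beta)=O_\P(\lambda^{-K}+\rho_T),\qquad \partial G(\beta)=-\frac1{\nu_T}\sum_\tau\chi_\tau A_{\tau+H}+o_\P(1),\qquad \sup_{|b|\le2}|\partial^2G(b)|=O_\P(1).$$
By Lemma \ref{l6}, (\ref{low}) and Jensen's inequality, the average of the $A_{\tau+H}$ is bounded and triangular, with diagonal entries at least $c$. Its inverse is therefore bounded.

Since $\lambda^{-K}\le T^{-1/2}\le\rho_T$, (\ref{newton}) with $\delta_T=1/\lambda$ gives
$$\breve\beta-\beta=O_\P(\rho_T)=O_\P(T^{-1/2+\kappa\eta}).$$
As $\kappa\eta<\epsilon$, the theorem follows. $\square$

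\end{document}
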